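# The variational principle of continuum percolation: proof and range of validity

Claude

*Autonomous unpublished manuscript*

**Abstract**

Drory obtained the mean field theory of continuum percolation from a heuristic variational principle for the $s$-state Potts fluid. He left open whether it rests on an inequality $\ln Z\ge NF_t$. I settle this for non-negative pair potentials $v$. When $v=0$, the inequality holds in the thermodynamic limit for every real $1\le s\le2$, in every dimension, at every density and for every integrable binding probability $p$. A grand canonical version holds exactly in finite volume, inhomogeneous fields included, and both mean field equations hold there as pointwise inequalities. If $p$ is positive near the origin and $s>1$, the inequality fails in all other cases, that is, for $s>2$ and for every $v\neq0$. For $v=0$ and $s>2$, I give a corrected functional which is a true bound.

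## 1 Introduction

A continuum percolation system is specified by an even pair potential $v(x)$ and an even binding probability $p(x)$. Drory [1, 2] mapped it onto a fluid whose particles carry one of $s$ spin states. A pair has Boltzmann factor $e^{-\beta v}$ if its spins agree and $(1-p)e^{-\beta v}$ otherwise. Percolation is the limit $s\to1$. I begin with the definitions needed below.

Put $r=s-1$ and
$$f=e^{-\beta v}-1,\qquad f^*=(1-p)e^{-\beta v}-1,\qquad V_e^\dagger=\int(f-f^*)\,dx .\tag{1.1}$$
When $v=0$, $V_e^\dagger$ reduces to $V_e=\int p$. For $N$ particles in a cube $\Lambda\subset\mathbb R^D$ and a field $h$, the cluster representation [1, 3, 4] of the partition function is
$$Z_N=\frac1{N!}\int_{\Lambda^N}dx\;e^{-\beta\sum_{i<j}v(x_i-x_j)}\;\mathbb E\prod_C\left(e^{\beta rh|C|}+re^{-\beta h|C|}\right).\tag{1.2}$$
Here $\mathbb E$ averages over independent bonds of probability $p(x_i-x_j)$, and $C$ runs over the clusters. This defines the model for all real $s\ge1$. The magnetization is $M=(\beta rN)^{-1}\partial_h\ln Z_N$.

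Drory's functional comes from the Bogolyubov–Feynman bound with independent spins in a trial field $B$, after the pair energy is replaced by its Mayer function. Set $x_2=1/(e^{\beta sB}+r)$ and $x_1=1-rx_2$. In the limit $N\to\infty$, $N/|\Lambda|\to\rho$, the functional is
$$F_t(B)=1-\ln\rho-x_1\ln x_1-rx_2\ln x_2+\beta rh(x_1-x_2)+\frac\rho2\left[\int f^*+V_e^\dagger(x_1^2+rx_2^2)\right].\tag{1.3}$$
Its stationary points satisfy $\beta sB=\beta sh+\rho V_e^\dagger(x_1-x_2)$. For $s\to1$ and $h=0$ this gives the main results of [2]: the equation $P=1-\exp(-\rho V_e^\dagger P)$ and the threshold $\rho_c=1/V_e^\dagger$.

The replacement spoils the original bound, and Section 3 of [2] leaves undecided whether an inequality survives. At finite $N$ it does not: take $N=2$, $B=h$, and use $1+t<e^t$ for $t\ne0$. The real question is whether
$$\liminf\frac1N\ln Z_N\ \ge\ F_t(B)\qquad\text{for all }\rho>0,\ h\ge0,\ B\ge0 .\tag{1.4}$$

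Call $p$ *triangle-free* if $\iint p(x)p(y)p(x-y)\,dx\,dy=0$.

**Theorem 1.** *Let $v\ge0$, let $f^*$ be integrable, and let $s\ge1$ be real.*

*(a) If $v=0$, then (1.4) holds if and only if $s\le2$ or $p$ is triangle-free.*

*(b) If $s>1$, $p>0$ near the origin, and $v>0$ on a set of positive measure, then (1.4) fails. It also fails for $s=1$ if $v>0$ near the origin.*

Rigorous work since 1996 has mostly justified the mean field picture in limiting regimes. These include Poisson percolation in high dimensions [5, 6], Potts fluids with very long range [7], and the complete graph [8].

Bounds that need no limit are known on a fixed graph. Ruozzi [9] proved the Bethe lower bound for the random-cluster model. It does not give (1.4), in which the positions are also summed over; indeed his bound holds for all $s\ge1$. The two-spin comparison of Bencs, Borbényi and Csikvári [10] points in the wrong direction when $1<s<2$.

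For $v=0$ the two ends of the range $1\le s\le2$ are easy. At $s=2$ one integrates out one species and applies Jensen's inequality. To first order in $s-1$, the claim follows from the classical comparison with a branching process [11]. I know of no earlier proof between these ends.

Three tools are borrowed. Colouring clusters so as to expose an ordinary percolation process is the device of [8, 12]. Bounding an insertion probability by conditioning and Jensen's inequality, and then integrating, is the occupancy method used in [13]. Prescribing the density instead of the activity is the inverse problem of [14]. The new step is a three-way colouring that places the fractional spin states inside a Poisson process. It is available exactly when $s\le2$.

Section 2 proves the mean field equations as inequalities. Section 3 derives the variational bound from them. Section 4 proves the negative statements of Theorem 1, and Section 5 collects the consequences. The passage to fixed $N$ is in the Appendix.

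## 2 Mean field inequalities for the densities

In this section and the next, $v=0$. Euclidean structure plays no part. Thus $\Lambda$ may be any standard Borel space with a finite non-atomic measure $dx$, which allows particles with sizes or orientations. The function $p(x,y)\in[0,1]$ need only be symmetric and measurable. It is triangle-free if $\iiint p(x,y)p(y,y')p(y',x)=0$.

I write $(pg)(x)=\int p(x,y)g(y)\,dy$ and $z^A=\prod_{x\in A}z(x)$. The symbol $\int d\Gamma$ stands for $\sum_N\frac1{N!}\int dx_1\cdots dx_N\,\mathbb E$, an integral over finite graphs, and $k(\Gamma)$ is the number of clusters. The activities $z_1,z_2,\zeta$ and the trial densities $\rho_1,\rho_2$ are measurable functions lying between two positive constants. The grand partition function is
$$\Xi[z_1,z_2]=\int d\Gamma\prod_C\left(z_1^C+rz_2^C\right),\tag{2.1}$$
and $\langle\cdot\rangle$ denotes the corresponding average.

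Expanding the product colours each cluster *red*, with weight $z_1^C$, or *blue*, with weight $rz_2^C$. Let $n_1(x)$ be the mean density of red particles. Let $n_2(x)$ be the mean density when a cluster is counted with the factor $z_2^C/(z_1^C+rz_2^C)$. The blue density is then $rn_2$.

More generally, split the cluster weight into non-negative parts $w(C)+w'(C)$. The two resulting subgraphs have the joint weight
$$d\Gamma\,d\Gamma'\prod_{C\subset\Gamma}w(C)\prod_{C\subset\Gamma'}w'(C)\prod_{x\in\Gamma'}u_\Gamma(x),\qquad u_\Gamma(x)=\prod_{y\in\Gamma}\bigl(1-p(x,y)\bigr).\tag{2.2}$$
The last product is the probability that no bond joins them. If $w'(C)=z^C$, then given $\Gamma$, the graph $\Gamma'$ is a Poisson process of intensity $zu_\Gamma$ with independent bonds. I call such a graph a *Poisson graph*. Taking $\Gamma'$ to be the red part gives
$$\Xi=\int d\Gamma\;r^{k(\Gamma)}z_2^{\Gamma}\exp\Big(\int z_1u_\Gamma\Big),\qquad n_1=z_1\langle u_{\rm blue}\rangle .\tag{2.3}$$

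The basic estimate concerns a Poisson graph alone.

**Lemma 1.** *Let $0\le r\le1$. In a Poisson graph of bounded intensity $\mu$, make each particle $y$ a seed independently with probability $g(y)$. Select every cluster containing a seed, and each other cluster independently with probability $r$. If the selected set $S$ has mean density $n_S$, then $\mathbb E\,u_S(x)\ge\exp[-(pn_S)(x)]$.*

*Proof.* Mark each particle $y$ as *near* with probability $p(x,y)$, and as *far* otherwise. Then $\mathbb E\,u_S(x)$ is the probability that no near particle is selected. The near and far particles form independent Poisson processes.

Let $T$ be the set of far particles joined to a far seed through far particles only. Call a near particle *exposed* if it is a seed or has a bond to $T$. Given the far graph, a near particle at $y$ is exposed with probability $a(y)=1-(1-g(y))u_T(y)$, independently of the others.

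The last near particle on any path from a near particle to a seed is exposed. So if none is exposed, all near particles lie in seedless clusters. If there are $j$ near particles, they occupy at most $j$ clusters, and all escape selection with probability at least $(1-r)^j$. The Poisson generating functional now gives
$$\mathbb E\,u_S(x)\ge\mathbb E\exp\Big(-\int p(x,y)\mu(y)\,[\,r+(1-r)a(y)\,]\,dy\Big).\tag{2.4}$$

Let $\bar a(y)$ be the probability that an extra particle at $y$ is a seed or is connected to one in the whole graph. Clearly $\mathbb E\,a\le\bar a$. By the Mecke formula [15], $n_S=\mu[r+(1-r)\bar a]$. Jensen's inequality in (2.4) finishes the proof. ∎

**Theorem 2.** *Let $1\le s\le2$ and $z_1\ge z_2$. Then, at every point,*
$$n_1\ge z_1\exp(-r\,pn_2),\qquad n_2\ge z_2\exp\bigl(-pn_1-(r-1)\,pn_2\bigr).\tag{2.5}$$

With equality signs, these are the two mean field equations.

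*Proof.* Split red into two further colours:
$$z_1^C+rz_2^C=\underbrace{\bigl[z_1^C-(1-r)z_2^C\bigr]}_{\text{dark}}+\underbrace{(1-r)z_2^C}_{\text{green}}+\underbrace{rz_2^C}_{\text{blue}} .\tag{2.6}$$
All three weights are non-negative, since $r\le1$ and $z_1\ge z_2$.

Green and blue together have weight $z_2^C$. Given the dark part, they therefore form a Poisson graph of intensity $z_2u_{\rm dark}$. In particular $n_2=z_2\langle u_{\rm dark}\rangle$. Each cluster of this graph is blue with probability $r$, which is the selection of Lemma 1 with no seeds. Apply the lemma and average over the dark part with Jensen's inequality. The result is $\langle u_{\rm blue}\rangle\ge\exp(-r\,pn_2)$, which by (2.3) is the first bound.

Next condition on the blue part. The red part is a Poisson graph, and a red cluster is green with probability $(1-r)(z_2/z_1)^C$. So the dark part is the selected set of Lemma 1 with $g=1-z_2/z_1$. Its mean density is $n_1-(1-r)n_2$. The lemma and Jensen's inequality bound $\langle u_{\rm dark}\rangle$ and give the second claim. ∎

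For $s>2$ the green weight is negative, and a different argument is needed. It is enough to treat $z_1=z_2=\zeta$, where $n_1=n_2=n$.

**Lemma 2.** *Let $s>2$ and $z_1=z_2=\zeta$. Then*
$$n\ge\zeta\,\bigl[1-(r-1)\,pn\bigr]_+^{\,r/(r-1)} .\tag{2.7}$$
*If $p$ is triangle-free, then $n\ge\zeta\exp(-r\,pn)$ almost everywhere.*

*Proof.* Fix $x$ and condition on the red part. Put $\mu=\zeta u_{\rm red}$, $p_x=p(x,\cdot)$ and
$$G(t)=\int d\Gamma\;r^{k(\Gamma)}\,[\mu(1-p_x+tp_x)]^\Gamma,\qquad0\le t\le1 .$$
By (2.2), the conditional mean of $u_{\rm blue}(x)$ is $G(0)/G(1)$. The conditional mean of $\sum_{y\ \rm blue}p_x(y)$ is $m=G'(1)/G(1)$.

Let $j(y)$ be the number of clusters of $\Gamma$ to which a new particle at $y$ binds. Let $\lambda(y)$ be the average of $r^{1-j(y)}$ over its bonds. Differentiation in $t$ inserts a particle, so $G'=G\langle L\rangle_t$. Here $L=\int\mu p_x\lambda$, and $\langle\cdot\rangle_t$ is the average defined by $G(t)$.

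The second derivative inserts two particles $y,y'$. If they do not bind to each other, $k$ changes by at least $2-j(y)-j(y')$. A bond between them lowers $k$ by at most one more. With $\alpha=1-1/r$, it follows that
$$G''\ge G\,\Big\langle\iint(\mu p_x\lambda)(y)\,(\mu p_x\lambda)(y')\,[1-\alpha p(y,y')]\,dy\,dy'\Big\rangle_t .\tag{2.8}$$

Since $p\le1$ and $\langle L^2\rangle_t\ge\langle L\rangle_t^2$, we get $GG''\ge(1-\alpha)G'^2$. So $G^\alpha$ is convex. Its tangent at $t=1$ gives $G(0)/G(1)\ge(1-\alpha m)_+^{1/\alpha}$. The right side is convex in $m$, and $m$ has mean $r(pn)(x)$. Averaging over the red part and using (2.3) proves (2.7).

If $p$ is triangle-free, the term containing $\alpha$ in (2.8) vanishes for almost every $x$. Then $\ln G$ is convex, so $G(0)/G(1)\ge e^{-m}$. The same averaging applies. ∎

## 3 A rigorous variational formulation

Define
$$\ell(y)=\begin{cases}ry&\text{if }s\le2\text{ or }p\text{ is triangle-free},\\[3pt]-\dfrac r{r-1}\ln\,[1-(r-1)y]_+&\text{otherwise.}\end{cases}\tag{3.1}$$
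The function $\ell$ is non-decreasing. Section 2 shows that for $z_1=z_2=\zeta$,
$$\zeta\,e^{-\ell(pn)}\le n\le\zeta\qquad\text{almost everywhere}.\tag{3.2}$$

**Theorem 3.** *Let $s\ge1$ and let $z_1,z_2$ be any activities. Let $\rho_1\ge\rho_2$ be trial densities with $\ell(p\rho_2)$ bounded. Then*
$$\ln\Xi[z_1,z_2]\ge\int dx\left\{\rho_1\Big(1-\ln\frac{\rho_1}{z_1}\Big)+r\rho_2\Big(1-\ln\frac{\rho_2}{z_2}\Big)-(\rho_1-\rho_2)\,\ell(p\rho_2)-s\rho_2\int_0^1\ell(t\,p\rho_2)\,dt\right\}.\tag{3.3}$$

When $\ell(y)=ry$, the last two terms equal
$$-r\rho_1\,p\rho_2-\tfrac12r(r-1)\,\rho_2\,p\rho_2 .\tag{3.4}$$
This is the Mayer energy of the unlike pairs. The right side of (3.3) is then the grand canonical form of Drory's functional, with the position-dependent fields that he introduced as a further heuristic assumption in Section 4 of [2].

*Proof.* The trial state will be a zero-field fluid with density $\rho_2$ per spin state, whose red part is then replaced.

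*Step 1: prescribing the density.* Fix $t\in(0,1]$ and put $\sigma=t\rho_2$. For bounded $\nu$, let
$$\Phi_t(\nu)=\ln\Xi[e^\nu,e^\nu]-s\int\sigma\nu .$$
This is convex by Hölder's inequality, and its functional derivative is $s(n-\sigma)$.

Choose a constant $A>\sup\ell(p\sigma)$, and restrict $\nu$ to $\ln\sigma\le\nu\le\ln\sigma+A$. This set is convex and weakly compact in $L^2$. On it $n$ is bounded, so $\Phi_t$ is norm continuous and, being convex, weakly lower semicontinuous. A minimizer therefore exists.

At the minimizer, $n\le\sigma$ almost everywhere on $\{\nu>\ln\sigma\}$, since otherwise lowering $\nu$ would lower $\Phi_t$. On $\{\nu=\ln\sigma\}$ the same holds by (3.2). Thus $n\le\sigma$, and (3.2) gives $n\ge e^{\nu-\ell(p\sigma)}$.

On $\{\nu=\ln\sigma+A\}$ these two bounds contradict each other, so that set is null. The function $\nu$ may therefore be raised anywhere, and minimality forces $n\ge\sigma$. We have found an activity $\zeta_t=e^\nu$ with
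$$n=t\rho_2,\qquad t\rho_2\le\zeta_t\le t\rho_2\,e^{\ell(t\,p\rho_2)} .\tag{3.5}$$
By convexity, $\ln\zeta_t$ minimizes $\Phi_t$ among all bounded $\nu$.

*Step 2: the zero-field free energy.* The minimum value $\varphi(t)$ is an infimum of affine functions of $t$, hence concave. Its derivative is $-s\int\rho_2\ln\zeta_t$ for almost every $t$. Also $\liminf_{t\to0}\varphi(t)\ge0$, because $\Xi\ge1$ and $\zeta_t$ is of order $t$. Integrating the upper bound in (3.5) gives
$$\varphi(1)\ge s\int dx\;\rho_2\Big[1-\ln\rho_2-\int_0^1\ell(t\,p\rho_2)\,dt\Big].\tag{3.6}$$

*Step 3: breaking the symmetry.* Take averages in the fluid with $z_1=z_2=\zeta:=\zeta_1$. Its blue density is $r\rho_2$. By (2.3) and (3.5), $W:=\langle u_{\rm blue}\rangle$ satisfies
$$W=\rho_2/\zeta,\qquad\ln W\ge-\ell(p\rho_2).$$
Equation (2.3) and Jensen's inequality give
$$\ln\frac{\Xi[z_1,z_2]}{\Xi[\zeta,\zeta]}=\ln\Big\langle(z_2/\zeta)^{\rm blue}\,e^{\int(z_1-\zeta)u_{\rm blue}}\Big\rangle\ge\int\Big[r\rho_2\ln\frac{z_2}\zeta+z_1W-\rho_2\Big].$$
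Now insert $\ln\Xi[\zeta,\zeta]=\varphi(1)+s\int\rho_2\ln\zeta$ and $\ln\zeta=\ln\rho_2-\ln W$. Use also the elementary bound $z_1W\ge\rho_1[1+\ln(z_1W/\rho_1)]$. The result is
$$\ln\Xi[z_1,z_2]\ge\varphi(1)+\int\Big[r\rho_2\ln z_2-\rho_2(1-\ln\rho_2)+\rho_1\Big(1-\ln\frac{\rho_1}{z_1}\Big)+(\rho_1-\rho_2)\ln W\Big].$$
Since $\rho_1\ge\rho_2$, we may replace $\ln W$ by its lower bound. Together with (3.6), this is (3.3). ∎

To return to $F_t$, set
$$\tilde Z_N=e^{-\beta rhN}Z_N,\qquad\tilde F=F_t-\beta rh,\qquad b=e^{-\beta sh}.$$
Then $\sum_Nz^N\tilde Z_N$ is the grand partition function with $z_1=z$ and $z_2=bz$. Put $\rho_i=\rho x_i$, so that $B\ge0$ means $\rho_1\ge\rho_2$. For any $v$, (1.3) rearranges to
$$\rho\,[\tilde F(B)+\ln z]=\sum_i\rho_i\Big(1-\ln\frac{\rho_i}{z_i}\Big)+\frac12\sum_{i,j}\rho_i\rho_j\int f_{ij}.\tag{3.7}$$
Here $f_{ii}=f$, and $f_{ij}=f^*$ for $i\ne j$. The sums run over $s$ states, of which all but the first have the values $\rho_2,z_2$. For real $s$, such sums are read as polynomials in $s$.

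Let $v=0$ and $\ell(y)=ry$, and let $Q$ be any cube. The expression (3.4) is non-positive, and $\iint_{Q^2}p\le V_e|Q|$. So Theorem 3 gives
$$\ln\sum_Nz^N\tilde Z_N(Q)\ge|Q|\,\rho\,[\tilde F(B)+\ln z]\qquad(z,\rho>0,\ B\ge0).\tag{3.8}$$
The Appendix converts (3.8) into (1.4). This proves the positive part of Theorem 1.

## 4 Interacting particles and $s>2$

Now let $v\ge0$, and put $V^*=\int|f^*|<\infty$. Both $p$ and $|f|$ are at most $|f^*|$. The inequality will fail already at low density, so I first need an expansion that is uniform in the volume for real $s$.

Regard the system as a gas of connected graphs $\gamma$ with $|\gamma|$ particles. Each carries the weight $(1+rb^{|\gamma|})z^{|\gamma|}$ and its internal Boltzmann factor; call the resulting measure $\omega$. Two of them interact through
$$1+\xi(\gamma,\gamma')=\prod_{x\in\gamma,\ y\in\gamma'}[1+f^*(x-y)]\in[0,1].$$

I use Theorem 1 of Ueltschi [16]. Suppose that $|1+\xi|\le1$, that $I=\int e^{|\gamma|}d|\omega|$ is finite, and that
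$$\int|\xi(\gamma,\gamma')|\,e^{|\gamma'|}\,d|\omega|(\gamma')\le|\gamma|\qquad\text{for all }\gamma.\tag{4.1}$$
Then the cluster expansion of $\ln\Xi$ converges absolutely, and $|\ln\Xi|\le I$.

A connected graph contains a spanning tree. So, for complex $z$, the $|\omega|$-density of $n$-particle graphs through a given point is at most $s|z|^nn^{n-2}(V^*)^{n-1}/(n-1)!$. Also $|\xi|\le\sum_{x,y}|f^*(x-y)|$. Hence (4.1) holds, with $I=O(|\Lambda|)$, in a disc of $z$ that does not depend on $\Lambda$.

By Cauchy's estimate, the Taylor remainder of $|\Lambda|^{-1}\ln\Xi$ after third order is $O(z^4)$ uniformly in $\Lambda$. The Taylor coefficients are polynomials in $s$. For integer $s$ they are the Mayer coefficients of an $s$-component mixture. With $e_i=\sum_jz_j\int f_{ij}$, we therefore have for all real $s\ge1$
$$\limsup_{|\Lambda|\to\infty}\frac{\ln\Xi}{|\Lambda|}=\sum_iz_i\Big(1+\frac{e_i}2+\frac{e_i^2}2\Big)-\frac\Delta6+O(z^4).\tag{4.2}$$
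The triangle term is
$$\Delta=(z_1^3+rz_2^3)\,T_0+3rz_2\bigl[z_1^2+z_1z_2+(r-1)z_2^2\bigr]T_1+r(r-1)z_2^2\bigl[3z_1+(r-2)z_2\bigr]T_2,\tag{4.3}$$
where
$$T_0=\iint|f(x)f(y)f(x-y)|,\quad T_1=\iint|f(x)f^*(y)f^*(x-y)|,\quad T_2=\iint|f^*(x)f^*(y)f^*(x-y)|.$$
The three parts of $\Delta$ come from triangles with one, two and three distinct spin states.

Fix $b\in(0,1]$ and choose the trial densities $\rho_i=z_i(1+e_i)$. For small $z$ they satisfy $\rho_1\ge\rho_2>0$, so they correspond to some $\rho>0$ and $B\ge0$. The first sum in (3.7) becomes $\sum z_i(1-e_i^2/2)+O(z^4)$. The second becomes $\sum z_i(e_i/2+e_i^2)+O(z^4)$. Their total is (4.2) without $\Delta$. Since $\tilde Z_N\le z^{-N}\Xi$, we conclude that
$$\limsup\frac1N\ln Z_N\le F_t(B)-\frac{\Delta}{6\rho}+O(\rho^3).\tag{4.4}$$
Now $\Delta/\rho$ is of order $\rho^2$. So (1.4) fails at all small densities if $\Delta>0$ for some $b$. There are three cases.

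1. Let $s>2$ and $T_2>0$. Take $b=1$. All terms of (4.3) are non-negative and the last equals $sr(r-1)z^3T_2>0$. For $v=0$, the condition $T_2>0$ says that $p$ is not triangle-free. This completes Theorem 1(a).

2. Let $s>1$, let $p>0$ in a neighbourhood $U$ of the origin, and let $E=\{v>0\}$ have positive measure. By the Lebesgue density theorem, the pairs $x,y\in E$ with $x-y\in U$ have positive measure. Hence $T_1>0$. Then $\Delta/z^3=T_0+3rbT_1+O(b^2)$ is positive for small $b$.

3. Let $s=1$ and $v>0$ near the origin. Then $\Delta=z^3T_0>0$.

The last two cases prove Theorem 1(b). ∎

## 5 Discussion

For $s>1$, $v\ge0$ and a binding probability that is positive near the origin, the outcome is as follows.

| Case | Status of $\ln Z\ge NF_t$ in the thermodynamic limit |
|---|---|
| $v=0$, $s\le2$ | true at all densities and all $h,B\ge0$ |
| $v=0$, $s>2$ | false; replaced by (3.3) |
| $v\ne0$ | false for every $s$ |

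The first consequence concerns the number of clusters $k$ formed by $N$ independent uniform points of mean degree $c=\rho V_e$. At $h=0$, Theorem 1 reads
$$\liminf\frac1N\ln\mathbb E\,s^{k}\ge\max_{0\le m\le1}\Big[-x_1\ln x_1-rx_2\ln x_2-\frac{cr}{2s}(1-m^2)\Big],\tag{5.1}$$
with $x_1=(1+rm)/s$ and $x_2=(1-m)/s$. The right side is the limit of $N^{-1}\ln\mathbb E\,s^k$ for the Erdős–Rényi graph of mean degree $c$ [8, Theorem 2.6]. For $1\le s\le2$, therefore, no geometry gives a smaller exponential moment than that graph. For $s>2$, every geometry with triangles does so at small $c$.

The second consequence concerns the magnetization. Let $v=0$ and $1<s\le2$, and let $M_{MF}(h)$ be the value of $x_1-x_2$ at the maximum of $F_t$ over $B\ge0$. As $h\to\infty$, both $N^{-1}\ln\tilde Z_N$ and $\max\tilde F$ reduce to their ideal gas values. Their derivatives in $h$ are $-\beta r(1-M)$ and $-\beta r(1-M_{MF})$. Thus (1.4) gives
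$$\liminf\int_h^\infty(1-M)\,dh'\ \ge\ \int_h^\infty(1-M_{MF})\,dh'\qquad\text{for every }h\ge0 .\tag{5.2}$$
In this integrated sense, mean field theory overestimates the order. At $s=1$ on a torus, the second inequality of (2.5) is the pointwise bound $M\le1-\exp(-\beta h-\rho V_eM)$. Theorem 2 extends this classical branching bound to the whole range $s\le2$.

The restriction $B\ge0$ cannot be dropped when $1<s<2$. For $v=0$ and $B\to-\infty$, $F_t$ contains the positive term $\rho V_e(1/r-1)/2$. At large $\rho$ this pushes $F_t$ above the trivial upper bound $1-\ln\rho+\ln s+\beta rh$.

For $s>2$, the correction in (3.3) is the best possible at third order. For equal constant trial densities and $\int p(x,y)\,dy=V_e$, it subtracts $sr(r-1)V_e^2\rho_2^3/6+O(\rho_2^4)$ per unit volume from Drory's functional. For $p\equiv1$ on a space of volume $V_e$, one has $\Xi=1+s(e^{zV_e}-1)$, and expanding its logarithm shows exactly this deficit.

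Some questions remain open. I have not shown that $M\le M_{MF}$ pointwise for $1<s\le2$. Nor have I classified soft potentials with an attractive part; with a hard core, (1.4) fails trivially above close packing, whatever the tail. Theorem 1(b) does not prevent $\rho_c=1/V_e^\dagger$ from becoming accurate in high dimensions, and it says nothing about critical exponents. It shows that for interacting particles such conclusions cannot be based on the inequality (1.4).

## Appendix

I show that (3.8) implies (1.4). Here $v=0$, and $\tilde Z_N$ has the cluster weights $1+rb^{|C|}\in[1,s]$. Adding a bond multiplies the product of these weights by a factor in $[s^{-2},1]$. Adding a particle multiplies it by at most $s$. Hence
$$\tilde Z_{N+1}\le\frac{s|\Lambda|}{N+1}\,\tilde Z_N,\tag{A.1}$$
and the particle density at activity $z$ is at most $sz$.

Fix $\rho'>\rho$ and a cube $Q$ of side $R$, and write $\Xi_Q(z)=\sum_Nz^N\tilde Z_N(Q)$. Note that $z|Q|\le\ln\Xi_Q(z)\le sz|Q|$. Choose $z$ to minimize $\ln\Xi_Q(z)-\rho'|Q|\ln z$. The mean particle number in $Q$ is then $\rho'|Q|$. Comparison with the value at $z=1$ gives $z-\rho'\ln z\le s$. So $z$ stays in a compact subset of $(0,\infty)$ as $R$ varies.

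Pack $\Lambda$ with $K$ disjoint copies of $Q$, where $K|Q|/|\Lambda|\to1$. Fill them with independent samples of this grand canonical state. Then draw the bonds between different copies independently. Their number $J$ has mean at most $\varepsilon_R|\Lambda|$, where
$$\varepsilon_R=\frac{(sz)^2}{|Q|}\int_Q\int_{Q^c}p(x-y)\,dy\,dx\ \longrightarrow\ 0\qquad(R\to\infty).$$

By the law of large numbers, there are $\delta_\Lambda\to0$ such that the total particle number lies in $\mathcal N=\{N':|N'/|\Lambda|-\rho'|\le\delta_\Lambda\}$ with probability tending to one. By Markov's inequality, $J\le2\varepsilon_R|\Lambda|$ with probability at least $1/2$. For large $\Lambda$ both events hold with probability at least $1/4$, so
$$\sum_{N'\in\mathcal N}z^{N'}\tilde Z_{N'}(\Lambda)\ge\tfrac14\,\Xi_Q(z)^K\,s^{-4\varepsilon_R|\Lambda|}.\tag{A.2}$$

The sum has $O(|\Lambda|)$ terms. Apply (3.8) at density $\rho'$, and write $\tilde F_{\rho'}$ for $\tilde F$ at that density. Then some $N'\in\mathcal N$ satisfies
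$$\ln\tilde Z_{N'}\ge|\Lambda|\,\bigl[\rho'\tilde F_{\rho'}(B)-4\varepsilon_R\ln s-o(1)\bigr].$$

For large $\Lambda$ we have $N'\ge N$. Iterating (A.1) gives $\ln\tilde Z_N\ge\ln\tilde Z_{N'}-c_0(N'-N)$, where $c_0$ depends only on $s$ and $\rho$. Now let $|\Lambda|\to\infty$, then $R\to\infty$, and finally $\rho'\downarrow\rho$. This proves (1.4). ∎
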